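\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\Hom}{Hom}
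\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Birational classes of linear representations]{Birational classes of linear representations: semisimple counterexamples to Katsylo's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Katsylo conjectured that two generically free representations of an algebraic group which have the same dimension are \emph{equivariantly birational}. Reichstein and Youssin refuted this for certain disconnected groups and left the connected semisimple case open. We show that the conjecture is false for connected semisimple groups. For an infinite family of such groups, we classify all generically free representations up to birational equivalence: in the smallest dimension a determinant modulo a prime is a complete invariant, and in each larger dimension there is a single class. As a byproduct, the conjecture fails for every nontrivial finite $p$-group with $p\ge 5$.
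\end{abstract}

\maketitle

% ----------------------------------------------------------------
\section{Introduction}
\label{sec:intro}
% ----------------------------------------------------------------

When a group acts on two spaces of tensors with the same number of components, one would like to know \emph{whether a generic tensor of the first kind can be traded for one of the second kind, by invertible rational formulas which respect the action}. In precise terms, let $V$ and $V'$ be representations of a complex linear algebraic group $G$. We look for a birational map $f\colon V\dashrightarrow V'$ such that
\begin{equation*}
  f(gv)=gf(v),\qquad g\in G,
\end{equation*}
and we call $V$ and $V'$ \emph{birationally equivalent} if there is one. We are interested in \emph{generically free} representations, those in which a generic vector has trivial stabilizer.

By the \emph{no-name lemma}~\cite{BK1985}, any two of these become equivalent once enough trivial summands have been added. Vinberg asked for their classification without such additions~\cite{PV1992}, and Katsylo conjectured that the dimension is the only invariant~\cite{Kat1992} (see also~\cite[Section 1]{RY2002}). He proved this for $\SL_{2}$, for $\PGL_{2}$ and for the symmetric groups $\mathfrak{S}_{n}$ with $n\le 4$.

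The first counterexamples are due to Reichstein and Youssin~\cite{RY2002}. They solved Vinberg's problem for diagonalizable groups and found that the conjecture fails for some finite abelian groups, as well as for some nonabelian groups. Their invariant is a determinant of characters of a finite abelian subgroup $H$, and it is defined when $\dim V-\dim G$ equals the rank of $H$. They singled out two cases as remaining open: the symmetric groups and the \emph{connected semisimple groups}. Further inequivalent linear actions of finite groups have since been detected with equivariant Burnside groups~\cite{KT2022} (see~\cite{KT2026} for a recent survey). To our knowledge, no connected counterexample has been given.

We settle the connected semisimple case in the negative. Let $p$ be an odd prime. To each pair $1\le i<j\le 4$, attach two vector spaces $E_{ij}$, $F_{ij}$ of dimension $p$, and put $E_{ji}:=E_{ij}$, $F_{ji}:=F_{ij}^{*}$. Consider the five spaces of sixth-order tensors
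\begin{equation*}
  V_{0}:=\bigotimes_{i<j}E_{ij},\qquad V_{i}:=\bigotimes_{j\ne i}(E_{ij}\otimes F_{ij}),\quad i=1,\dotsc,4.
\end{equation*}
The product of the twelve special linear groups acts on
\begin{equation}\label{eq:example}
  V_{1}\oplus V_{2}\oplus V_{3}\oplus V_{4}\qquad\text{and}\qquad V_{0}\oplus V_{2}\oplus V_{3}\oplus V_{4}
\end{equation}
with the same finite kernel. Let $G_{p}$ be the quotient by this kernel. We prove that these two representations of $G_{p}$ are generically free and, for $p\ge5$, \emph{not birationally equivalent} (Corollary~\ref{cor:katsylo}). This is part of our main result, Theorem~\ref{thm:main}, which solves Vinberg's problem in every dimension for $G_{p}$ and all its powers.

Our equivalences are built from covariant frames, an explicit instance of which appears in the work of Desmorat, Auffray, Desmorat, Kolev and Olive~\cite{DADKO2018}. To separate generic elasticity tensors, they use the covariants of one summand as a basis, in which other summands have invariant coordinates. The centre of $G_{p}$ has rank four, so a faithful representation has at least four summands, and each of them can be rewritten in frames supplied by the others. This brings every faithful representation to a normal form, up to one determinant. To prove that this determinant cannot be removed, we combine the leading-monomial argument of~\cite{RY2002} with an incompressibility theorem of Karpenko and Merkurjev~\cite{KM2008}, which takes the place of the condition on $\dim V-\dim G$. The description of groups such as $G_{p}$ by linear codes, and the role of the shortest code words with entries $0,\pm1$, come from the work of Cernele and Reichstein on essential dimension~\cite{CR2015}.

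Section~\ref{sec:frames} develops the method of covariant frames in the presence of a centre. Section~\ref{sec:tight} introduces the determinant and proves its invariance. The main theorem, its proof and its corollaries occupy Section~\ref{sec:classification}. The facts needed about Severi--Brauer varieties are collected in Appendix~\ref{sec:SB}.

% ----------------------------------------------------------------
\subsection*{Notations}
% ----------------------------------------------------------------

Outside the appendix, varieties are irreducible and defined over $\CC$. We denote by $\PP(U)$ the space of lines in a vector space or vector bundle $U$, and by $\cO(-1)$ its tautological line bundle. Groups act trivially on the affine space $\Aff^{a}$. For two $G$-varieties, $X\sim Y$ means that there is an equivariant birational map between them, and
\begin{equation*}
  X\succeq Y\quad\text{means that}\quad X\sim Y\times\Aff^{a}\ \text{for some } a\ge0.
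\end{equation*}
This relation is transitive. Throughout, $p$ is an odd prime and $\mu_{p}$ is the group of $p$th roots of unity. The character group of an abelian group $Z$ is denoted by $Z^{*}$ and written additively.

% ----------------------------------------------------------------
\section{Covariant frames}
\label{sec:frames}
% ----------------------------------------------------------------

In this section, $G$ is a connected reductive group, $Z$ is a central subgroup isomorphic to a power of $\mu_{p}$, and $X$ is a $G$-variety on which $Z$ acts trivially. We call $X$ \emph{free} if the action of $G/Z$ on it is generically free.

\begin{defn}[Weight]
  A \emph{bundle of weight} $\chi\in Z^{*}$ on $X$ is a $G$-vector bundle over an invariant dense open subset of $X$, on whose fibres $Z$ acts through $\chi$. Morphisms of bundles are equivariant and need only be defined over a dense open subset.
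\end{defn}

\begin{ex}
  A representation $U$ on which $Z$ acts through $\chi$ defines a bundle $X\times U$ of weight $\chi$, still denoted by $U$. If $\cE$ has weight $\chi$, the powers of $\cO(-1)$ are line bundles on $\PP(\cE)$ whose weights are all the multiples of $\chi$. Tensoring $\cE$ by a line bundle shifts its weight and does not change $\PP(\cE)$.
\end{ex}

We use the no-name lemma in the following form (see~\cite{BK1985}, \cite[Section 4.3]{CGR2006}, and~\cite{Dom2008} for its relation with covariants).

\begin{thm}[No-name lemma]\label{thm:noname}
  Let $\cE$ be a bundle of weight $0$ and rank $r$ on a free variety $X$. Then $\cE$ has $r$ equivariant rational sections which form a basis of the generic fibre. In particular, $\cE\sim X\times\Aff^{r}$.
\end{thm}

Such a basis is a \emph{covariant frame}. Taking constant linear combinations of its members, we see that \emph{every nonempty open subset of $\cE$ meets the image of an equivariant rational section}.

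\begin{ex}
  In~\cite{DADKO2018}, $X$ is the space of fourth-order harmonic tensors in dimension three. Two second-order covariants $\mathbf{a}$, $\mathbf{b}$ give the frame $1$, $\mathbf{a}$, $\mathbf{b}$, $\mathbf{a}^{2}$, $\mathbf{ab}+\mathbf{ba}$, $(\mathbf{ab}-\mathbf{ba})^{2}$ of the space of symmetric matrices.
\end{ex}

A bundle of nonzero weight has no covariant frame. Frames of its tensor constructions can nevertheless be used to compare it with other bundles.

\begin{lem}\label{lem:bundles}
  Let $\cE$ and $\cF$ be bundles on a free variety $X$.
  \begin{enumerate}
    \item If they have the same weight and $\rk\cF\le\rk\cE$, then $\cF$ is isomorphic to a direct summand of $\cE$. In particular, a bundle is determined by its rank and its weight.
    \item If some line bundle on $X$ has the same weight as $\cE$, then $\PP(\cE)\sim X\times\Aff^{\rk\cE-1}$.
    \item If $\cF$ has weight $\chi$ and rank $q=p^{e}$, with $e\ge1$, then for every $c\in\FF_{p}^{\times}$ there is a bundle $\cF_{c}$ of weight $c\chi$ and rank $q$.
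  \end{enumerate}
\end{lem}

\begin{proof}
  The bundle $\Hom(\cF,\cE)\oplus\Hom(\cE,\cF)$ has weight $0$, and the pairs whose composition is invertible on $\cF$ form a nonempty open subset of it. An equivariant section meeting this subset proves (1). In case (2), it follows that $\cE$ is a sum of copies of the line bundle, which gives the claim.

  By (1) and Euclid's algorithm, if two bundles have the same weight, there is a third one of that weight whose rank is the greatest common divisor of their ranks. Apply this to $\cF^{\otimes c}$ and $\Lambda^{c}\cF$, where $1\le c<p$. Their ranks are $q^{c}$ and $\frac{q}{c}\binom{q-1}{c-1}$. Since $\binom{q-1}{c-1}\equiv\pm1 \pmod p$, the greatest common divisor is $q$, and we get (3).
\end{proof}

The next two lemmas are equivariant versions of known results on Severi--Brauer varieties, due to Amitsur~\cite{Ami1955}, Roquette~\cite{Roq1964} and Tregub~\cite{Tre1991}. In the first one, $X$ itself need not be free.

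\begin{lem}\label{lem:room}
  Let $\cF$ and $\cE=\cE_{1}\oplus\cE_{2}$ be bundles on $X$, of weights $\chi$ and $c\chi$, where $c\in\FF_{p}^{\times}$. If $\PP(\cE_{1})$ and $\PP(\cF)$ are free and $\rk\cE_{2}\ge\rk\cF$, then $\PP(\cE)\succeq\PP(\cF)$.
\end{lem}

\begin{proof}
  A dense open subset of $\PP(\cE)$ is the bundle $\Hom(\cO(-1),\cE_{2})$ on $\PP(\cE_{1})$, which has weight $0$. Using Theorem~\ref{thm:noname}, and then Lemma~\ref{lem:bundles}(2) over $\PP(\cE_{1})$ and over $\PP(\cF)$, we obtain
  \begin{equation*}
    \PP(\cE)\succeq\PP(\cE_{1})\times\Aff^{\rk\cF-1}\sim\PP(\cE_{1})\times_{X}\PP(\cF)\succeq\PP(\cF).\qedhere
  \end{equation*}
\end{proof}

\begin{lem}\label{lem:two}
  Let $\cF$ and $\cE$ be bundles of the same rank $q=p^{e}$, $e\ge 1$, on a free variety, with weights $\chi$ and $c\chi$. If $c$ lies in the subgroup of $\FF_{p}^{\times}$ generated by $-1$ and $2$, then $\PP(\cE)\sim\PP(\cF)$.
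\end{lem}

\begin{proof}
  Lemma~\ref{lem:bundles}(3) provides bundles of rank $q$ for all intermediate weights, so it suffices to treat $c=-1$ and $c=2$.

  Consider bilinear maps $\psi(x,y)$ on a product of two $q$-dimensional spaces, such that $\psi(x,\cdot)$ and $\psi(\cdot,y)$ always have rank at most $q-1$. Call $\psi$ \emph{regular} if both ranks equal $q-1$ at some pair with $\psi(x,y)=0$. This is an open condition, since for fixed $x$ the kernel of $\psi(x,\cdot)$ depends regularly on $\psi$ where the rank is $q-1$. For a regular $\psi$, the maps
  \begin{equation*}
    [x]\mapsto\ker\psi(x,\cdot),\qquad [y]\mapsto\ker\psi(\cdot,y)
  \end{equation*}
  are defined near that pair and inverse to each other, hence birational.

  For $c=-1$, the bundle $\Hom(\cE\otimes\cF,\CC^{q-1})$ has weight $0$. Its fibres contain regular elements, for instance $(x_{0}y_{i}-x_{i}y_{0})_{1\le i<q}$. An equivariant section with generically regular values gives $\PP(\cE)\sim\PP(\cF)$.

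  For $c=2$, the bundle $\Hom(\cE,\Lambda^{2}\cF)$ has weight $0$. We view its elements as bilinear maps $\cE\times\cF^{*}\to\cF$. The two rank bounds hold because $q$ is odd and because $y$ vanishes on $\psi(x,y)$. In bases $(u_{i})$, $(f_{i})$ of the fibres, the element
  \begin{equation*}
    u_{0}\mapsto f_{1}\wedge f_{2}+\dotsb+f_{q-2}\wedge f_{q-1},\qquad u_{i}\mapsto f_{0}\wedge f_{i}\quad(1\le i<q)
  \end{equation*}
  is regular, as the pair $(u_{0},f_{0}^{*})$ shows. Therefore $\PP(\cE)\sim\PP(\cF^{*})\sim\PP(\cF)$.
\end{proof}

% ----------------------------------------------------------------
\section{Tight representations}
\label{sec:tight}
% ----------------------------------------------------------------

Here $G$ is any linear algebraic group and $Z\simeq\mu_{p}^{s}$ is a central subgroup. For $\chi\in Z^{*}$, let $d(\chi)$ be the greatest common divisor of the dimensions of the representations of $G$ on which $Z$ acts through $\chi$.

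\begin{defn}[Tight representation]
  Let $V=U_{1}\oplus\dotsb\oplus U_{s}$ be a representation of $G$, where $Z$ acts on $U_{i}\ne0$ through $\chi_{i}$ and $(\chi_{1},\dotsc,\chi_{s})$ is a basis of $Z^{*}$. We say that $V$ is \emph{tight} if
  \begin{equation*}
    \dim V\le d(\eta_{1})+\dotsb+d(\eta_{s})
  \end{equation*}
  for every basis $(\eta_{i})$ of $Z^{*}$. We then set $Y(V):=\PP(U_{1})\times\dotsb\times\PP(U_{s})$ and
  \begin{equation*}
    \delta(V):=\det(\chi_{1},\dotsc,\chi_{s})\in\FF_{p}^{\times}/\{\pm1\},
  \end{equation*}
  the determinant being taken in a basis of $Z^{*}$ fixed once and for all.
\end{defn}

The $U_{i}$ are the eigenspaces of $Z$, so $\delta(V)$ is well defined. The following consequence of~\cite{KM2008} is derived in Appendix~\ref{sec:SB}.

\begin{prop}\label{prop:dominant}
  If $V$ and $V'$ are tight, every equivariant rational map $Y(V)\dashrightarrow Y(V')$ is dominant.
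\end{prop}

\begin{thm}\label{thm:delta}
  If $V$ and $V'$ are tight and $V\sim V'$, then $\delta(V)=\delta(V')$.
\end{thm}

\begin{proof}
  Write $Y=Y(V)$ and $Y'=Y(V')$. Choose a nonzero linear form $t_{i}$ on each summand $U_{i}$ of $V$, and likewise $t_{i}'$ for $V'$. An equivariant birational map identifies the two fields
  \begin{equation*}
    \CC(V)=\CC(Y)(t_{1},\dotsc,t_{s}),\qquad\CC(V')=\CC(Y')(t_{1}',\dotsc,t_{s}').
  \end{equation*}
  Order $\ZZ^{s}$ lexicographically and define a valuation $\nu$ of this field by
  \begin{equation*}
    \nu\Big(\sum_{a}f_{a}t^{a}\Big):=\min\{a;\ f_{a}\ne0\},\qquad f_{a}\in\CC(Y).
  \end{equation*}
  It is $G$-invariant, because $G$ preserves $\CC(Y)$ and multiplies each $t_{i}$ by elements of $\CC(Y)^{\times}$. Its value group is $\ZZ^{s}$, and its residue field is $\CC(Y)$ with the natural action of $G$.

  Since $Y'$ is projective, the restriction of $\nu$ to $\CC(Y')$ has a centre $W\subset Y'$. This is a $G$-stable closed subvariety, and $\CC(W)$ embeds equivariantly into the residue field. We get an equivariant rational map $Y\dashrightarrow W$, so $W=Y'$ by Proposition~\ref{prop:dominant}. In other words, $\nu$ vanishes on $\CC(Y')^{\times}$.

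  Let $N$ be the integer matrix with rows $\nu(t_{i}')$. The element $t_{i}'/t^{\nu(t_{i}')}$ is an eigenvector of $Z$ with nonzero residue. As $Z$ acts trivially on the residue field, this element is fixed by $Z$. Hence
  \begin{equation}\label{eq:N}
    \chi_{i}'=\sum_{j}N_{ij}\chi_{j},\qquad i=1,\dotsc,s.
  \end{equation}
  In particular $\det N\ne0$, so distinct monomials in the $t_{i}'$ have distinct values. The value of a nonzero polynomial in the $t_{i}'$ with coefficients in $\CC(Y')$ is thus the value of one of its monomials. It follows that the rows of $N$ generate the whole value group $\ZZ^{s}$. Therefore $\det N=\pm1$, and~\eqref{eq:N} gives the result.
\end{proof}

\begin{rem}
  For $G=Z$, the variety $Y$ is a point and we recover the invariant of~\cite{RY2002}. Tightness is what allows $Y$ to have any dimension.
\end{rem}

\begin{cor}\label{cor:p-groups}
  Every nontrivial finite $p$-group has $(p-1)/2$ faithful representations of the same dimension which are pairwise inequivalent. Katsylo's conjecture thus fails for all these groups when $p\ge5$.
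\end{cor}

\begin{proof}
  Let $Z$ be the $p$-torsion of the centre. Irreducible representations have $p$-power dimension, so each $d(\chi)$ is the dimension of an irreducible representation on which $Z$ acts through $\chi$. A basis minimizing $\sum d(\chi_{i})$ therefore yields a tight representation. It is faithful, because every nontrivial normal subgroup meets $Z$ nontrivially. Replacing $U_{1}$ by its Galois conjugates preserves these properties and replaces $\chi_{1}$ by $c\chi_{1}$, for any $c\in\FF_{p}^{\times}$.
\end{proof}

% ----------------------------------------------------------------
\section{Birational classes for a family of semisimple groups}
\label{sec:classification}
% ----------------------------------------------------------------

Fix $k\ge1$ and set $s=4k$, $m=12k$. Split the coordinates of $\cC:=\FF_{p}^{s}$ into $k$ blocks of four. Let $\omega_{1},\dotsc,\omega_{m}$ be the linear forms $x_{a}\pm x_{b}$, where $a<b$ belong to the same block. They are pairwise non-proportional and they embed $\cC$ into $\FF_{p}^{m}$. Take vector spaces $E_{1},\dotsc,E_{m}$ of dimension $p$ and put
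\begin{equation*}
  \tG:=\SL(E_{1})\times\dotsb\times\SL(E_{m}).
\end{equation*}
The centre of $\tG$ is $\mu_{p}^{m}$, with character group $\FF_{p}^{m}\supset\cC$. The words \emph{weight} and \emph{free} will refer to $\tG$ and its centre. We study the connected semisimple group
\begin{equation*}
  G:=\tG\Big/\bigcap_{\chi\in\cC}\ker\chi .
\end{equation*}
Its centre $Z$ satisfies $Z^{*}=\cC$, and its irreducible representations are those of $\tG$ whose weight lies in $\cC$. Determinants are taken in the canonical basis $(e_{1},\dotsc,e_{s})$ of $\cC$.

\begin{defn}[Units]
  A \emph{unit} is an element of $\cC$ which is either $\pm e_{a}$, or $\frac12(\pm1,\pm1,\pm1,\pm1)$ on one block and zero on the others. For a unit $\alpha$, six of the numbers $\omega_{j}(\alpha)$ are equal to $\pm1$ and the others vanish. We set
  \begin{equation*}
    V_{\alpha}:=\bigotimes_{\omega_{j}(\alpha)=1}E_{j}\ \otimes\bigotimes_{\omega_{j}(\alpha)=-1}E_{j}^{*}.
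  \end{equation*}
  This is an irreducible representation of weight $\alpha$ and dimension $p^{6}$.
\end{defn}

\begin{ex}
  For $k=1$, the spaces $V_{1},\dotsc,V_{4}$ and $V_{0}$ of the introduction correspond to the units $e_{1},\dotsc,e_{4}$ and $\frac12(1,1,1,1)$, and $G=G_{p}$. In general, $G=G_{p}^{k}$.
\end{ex}

We can now state the classification.

\begin{thm}\label{thm:main}
  Let $p$ be an odd prime, $G=G_{p}^{k}$ and $n_{0}=4kp^{6}$.
  \begin{enumerate}
    \item Every faithful representation of $G$ is generically free and has dimension at least $n_{0}$.
    \item The faithful representations of dimension $n_{0}$ are tight, and two of them are birationally equivalent if and only if they have the same invariant $\delta$. The values taken by $\delta$ are the classes of $1,2^{-1},\dotsc,2^{-k}$ in $\FF_{p}^{\times}/\{\pm1\}$.
    \item For each $n>n_{0}$, all faithful representations of dimension $n$ are birationally equivalent.
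  \end{enumerate}
\end{thm}

\begin{rem}
  For $p=3$ the group $\FF_{p}^{\times}/\{\pm1\}$ is trivial, so the theorem proves Katsylo's conjecture for the groups $G_{3}^{k}$.
\end{rem}

The proof requires three lemmas. The first one gathers the elementary properties of $G$.

\begin{lem}\label{lem:basic}
  Let $U$ be an irreducible representation of $G$ of weight $\chi\ne0$.
  \begin{enumerate}
    \item At least six of the $\omega_{j}(\chi)$ are nonzero. If exactly six are nonzero and one of them is $\pm1$, then $\chi$ is a unit.
    \item The dimension of $U$ is a multiple of $p^{6}$. It equals $p^{6}$ only if $\chi$ is a unit and $U\simeq V_{\chi}$.
    \item The stabilizer in $\prod_{j}\PGL(E_{j})$ of a generic point of $\PP(U)$ is the product of the factors which act trivially on $\PP(U)$.
  \end{enumerate}
  Moreover, the determinants of the bases of $\cC$ made of units are exactly the $\pm2^{-l}$, $0\le l\le k$.
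\end{lem}

\begin{proof}
  Consider a block in which $\chi$ has $t\ge1$ nonzero coordinates. At most $2\binom{4-t}{2}+\binom{t}{2}$ of the twelve forms of this block vanish on $\chi$. This bound is $6,3,3,6$ for $t=1,2,3,4$. For $t=4$, it is reached only if the four coordinates agree up to sign. So at least six of the $\omega_{j}(\chi)$ are nonzero, and in the case of equality $\chi=c\alpha$ for a unit $\alpha$. The nonzero values are then $\pm c$, and (1) follows.

  An irreducible representation of $\SL_{p}$ with nontrivial central character has dimension divisible by $p$, since the centre acts with determinant one. A nontrivial irreducible representation of $\SL_{p}$ has dimension at least $p$, with equality only for the standard representation and its dual. Together with (1), this gives (2).

  For (3), write $U=S_{1}\otimes\dotsb\otimes S_{f}$, where the $S_{i}$ are nontrivial irreducible representations of $f\ge6$ distinct factors. Let $g\in\SL_{p}^{f}$ be noncentral, say not scalar on $S_{1}$. Put its action on $S_{2}\otimes\dotsb\otimes S_{f}$ in triangular form. For any scalar $\lambda$, the operator $g-\lambda$ is then block triangular, with at least $p^{f-1}$ diagonal blocks, all nonzero. The fixed locus of $g$ in $\PP(U)$ thus has codimension at least
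  \begin{equation*}
    p^{f-1}>f(p^{2}-1)=\dim\SL_{p}^{f}.
  \end{equation*}
  Hence the union of these loci over all noncentral $g$ is not dense.

  Finally, a basis of units has four members in each block. Regarded as real vectors, they have length one and lie in the lattice $\ZZ^{4}+\ZZ\,\frac12(1,1,1,1)$, of covolume $\frac12$. By Hadamard's inequality, their determinant is $\pm1$ or $\pm\frac12$. Both cases occur, as shown by the weights in~\eqref{eq:example}.
\end{proof}

The next two lemmas change one summand by means of frames supplied by the others. They share the following setting. Let $U_{1},\dotsc,U_{s}$ be irreducible representations whose weights $\chi_{1},\dotsc,\chi_{s}$ form a basis of $\cC$, and put
\begin{equation*}
  B:=\PP(U_{2})\times\dotsb\times\PP(U_{s}),\qquad H:=\FF_{p}\chi_{2}+\dotsb+\FF_{p}\chi_{s}.
\end{equation*}
For each $h\in H$, a product of powers of the tautological bundles is a line bundle $\cL_{h}$ of weight $h$ on $B$. If the factor $\PGL(E_{j})$ acts trivially on $B$, then $H=\ker\omega_{j}$, which can happen for at most one $j$. By Lemma~\ref{lem:basic}(3), we are therefore in one of two situations.
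\begin{itemize}
  \item[(F)] The variety $B$ is free.
  \item[(N)] One factor $\SL(E_{j})$ acts trivially on $U_{2},\dotsc,U_{s}$, we have $H=\ker\omega_{j}$, and $B$ is free for the product $\tG'$ of the other $m-1$ factors.
\end{itemize}
In both situations, $B\times\PP(U)$ is free for every irreducible representation $U$ of $G$ whose weight is not in $H$.

\begin{lem}\label{lem:reduce}
  If $\dim U_{1}>p^{6}$, there is a unit $\alpha\notin H$ such that
  \begin{equation*}
    B\times\PP(U_{1})\succeq B\times\PP(V_{\alpha}).
  \end{equation*}
\end{lem}

\begin{proof}
  Since the units span $\cC$, we can choose a unit $\alpha\notin H$ and write $\chi_{1}+h=c\alpha$, with $h\in H$ and $c\in\FF_{p}^{\times}$.

  In situation (F), the bundle $U_{1}\otimes\cL_{h}$ on $B$ has weight $c\alpha$ and rank at least $2p^{6}$. By Lemma~\ref{lem:bundles}(3) applied to $V_{\alpha}$, and by Lemma~\ref{lem:bundles}(1), it has a direct summand of rank $p^{6}$. We conclude by Lemma~\ref{lem:room}.

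  In situation (N), write
  \begin{equation*}
    U_{1}=S\otimes U',\qquad V_{\alpha}=E\otimes V',
  \end{equation*}
  where $S$ is a nontrivial irreducible representation of $\SL(E_{j})$, the space $E$ is $E_{j}$ or $E_{j}^{*}$, and $U'$, $V'$ are representations of $\tG'$. We have $\dim V'=p^{5}$, and $p^{5}$ divides $\dim U'$ by Lemma~\ref{lem:basic}(1). There are two cases.

  \emph{First case: $\dim U'\ge2p^{5}$.} For the group $\tG'$, the weight of $U'\otimes\cL_{h}$ is $c$ times that of $V'$. Lemma~\ref{lem:bundles}, applied to $\tG'$, splits this bundle into summands of ranks $p^{5}$ and at least $p^{5}$. Tensoring by $S$, we get
  \begin{equation*}
    U_{1}\otimes\cL_{h}=\cE_{1}\oplus\cE_{2},\qquad\rk\cE_{2}\ge p^{6},
  \end{equation*}
  where each fibre of $\cE_{1}$ is a sum of $p^{5}$ copies of $S$. In a fibre of $\PP(\cE_{1})$, the fixed locus of a nontrivial element of $\PGL(E_{j})$ has codimension at least $p^{5}>\dim\PGL(E_{j})$. So $\PP(\cE_{1})$ is free, and Lemma~\ref{lem:room} applies again.

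  \emph{Second case: $\dim U'=p^{5}$.} Then $\dim S>p$, and $U'$ is a tensor product of five standard or dual standard representations. By Lemma~\ref{lem:basic}(1), $\chi_{1}$ is a unit, and we now choose $\alpha=\chi_{1}$. Thus $S$ and $E$ have the same weight, and
  \begin{equation*}
    V'=U'=F\otimes U'',\qquad\dim F=p,\quad\dim U''=p^{4}.
  \end{equation*}
  Theorem~\ref{thm:noname}, applied to $\tG'$, provides a covariant $\mathbf{a}\colon B\dashrightarrow\End(U'')$ whose generic value has distinct eigenvalues. Shrink $B$ so that this holds everywhere. Let $\Gamma\to B$ be the variety which parametrizes a point $b$ together with a $p$-dimensional subspace $T_{\ell}\subset S$ for each eigenline $\ell$ of $\mathbf{a}(b)$. It is a subvariety of $B\times\Gr(p^{5},S\otimes U'')$ by means of $\bigoplus T_{\ell}\otimes\ell$, and its fibres are products of $p^{4}$ copies of the Grassmannian $\Gr(p,S)$. A nontrivial element of $\PGL(E_{j})$ acts nontrivially on each copy. Its fixed locus in a fibre has therefore codimension at least $p^{4}>\dim\PGL(E_{j})$, and $\Gamma$ is free.

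  The subspaces $\bigoplus_{\ell}T_{\ell}\otimes F\otimes\ell$ of $U_{1}$ form a bundle $\cT$ on $\Gamma$, of rank $p^{6}$ and weight $\alpha$. The component of a generic vector of $U_{1}$ in $S\otimes F\otimes\ell$ is a matrix of rank $p$, so it lies in $T_{\ell}\otimes F\otimes\ell$ for exactly one $T_{\ell}$. With Lemma~\ref{lem:bundles}(1), this gives
  \begin{equation*}
    B\times\PP(U_{1})\sim\PP(\cT)\sim\Gamma\times\PP(V_{\alpha}).
  \end{equation*}
  We now view the last variety over the free variety $B':=B\times\PP(V_{\alpha})$. On $B'$, Lemma~\ref{lem:bundles}(1) gives a splitting $S\simeq E\oplus\cS$, and a generic $T_{\ell}$ is the graph of an element $\varphi_{\ell}$ of $\Hom(E,\cS)$. By Lagrange interpolation, the $\varphi_{\ell}$ are the values, at the eigenvalues of $\mathbf{a}(b)$, of a unique polynomial of degree less than $p^{4}$ with coefficients in $\Hom(E,\cS)$. This construction is equivariant, so
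  \begin{equation*}
    \Gamma\times\PP(V_{\alpha})\sim\Hom(E,\cS)^{\oplus p^{4}}.
  \end{equation*}
  The right-hand side is a bundle of weight $0$ on $B'$, and Theorem~\ref{thm:noname} completes the proof.
\end{proof}

\begin{lem}\label{lem:exchange}
  Suppose that each $\chi_{i}$ is a unit and that $U_{i}=V_{\chi_{i}}$. Let $\alpha\notin H$ be a unit. Then
  \begin{equation*}
    B\times\PP(U_{1})\sim B\times\PP(V_{\varepsilon\alpha})
  \end{equation*}
  for at least one sign $\varepsilon$, and for both signs in situation \textup{(F)}.
\end{lem}

\begin{proof}
  Write $\chi_{1}+h=c\alpha$ with $h\in H$. Then
  \begin{equation*}
    c=\det(\chi_{1},\chi_{2},\dotsc,\chi_{s})/\det(\alpha,\chi_{2},\dotsc,\chi_{s})
  \end{equation*}
  belongs to the subgroup generated by $-1$ and $2$, by Lemma~\ref{lem:basic}. In situation (F), Lemma~\ref{lem:two} applies to $U_{1}\otimes\cL_{h}$ and $V_{\pm\alpha}$.

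  In situation (N), we have $c=\omega_{j}(\chi_{1})/\omega_{j}(\alpha)=\pm1$. After changing the sign of $\alpha$, we may assume that $c=1$. Then $U_{1}=E\otimes U'$ and $V_{\alpha}=E\otimes V'$ with the same $E\in\{E_{j},E_{j}^{*}\}$. The $\tG'$-bundles $U'\otimes\cL_{h}$ and $V'$ on $B$ have the same rank and weight, so they are isomorphic. It remains to tensor by $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $V=U_{1}\oplus\dotsb\oplus U_{r}$ be a sum of irreducible representations of $G$, with weights $\chi_{1},\dotsc,\chi_{r}$. If $V$ is faithful, the weights span $\cC$. Suppose conversely that they span $\cC$, and number them so that the first $s$ form a basis. Then $\PP(U_{1})\times\dotsb\times\PP(U_{s})$ is free and $Z$ acts freely on a generic vector, so $V$ is generically free. By Lemma~\ref{lem:basic}(2), we have $\dim V\ge sp^{6}=n_{0}$. This proves (1).

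  The same lemma shows that $\dim V=n_{0}$ exactly when $V=\bigoplus V_{\chi_{i}}$ for a basis of units. It also gives $d(\chi)\ge p^{6}$ for $\chi\ne0$, so these representations are tight. The values of $\delta$ are given by the last statement of Lemma~\ref{lem:basic}, and $\delta$ is a birational invariant by Theorem~\ref{thm:delta}. We are left with constructing the equivalences asserted in (2) and (3).

  We first show that, for every faithful $V$,
  \begin{equation}\label{eq:base}
    Y:=\PP(U_{1})\times\dotsb\times\PP(U_{r})\ \succeq\ Y_{0}:=\PP(V_{e_{1}})\times\dotsb\times\PP(V_{e_{s}}).
  \end{equation}
  The product of the first $s$ factors of $Y$ is free and carries line bundles of all weights in $\cC$. By Lemma~\ref{lem:bundles}(2), we may therefore assume that $r=s$. Applying Lemma~\ref{lem:reduce} in turn to each summand of dimension greater than $p^{6}$, we may also assume that $U_{i}=V_{\chi_{i}}$ for a basis of units. If some $\chi_{i}$ is not of the form $\pm e_{a}$, choose an $e_{a}$ outside the span of the other weights, and use Lemma~\ref{lem:exchange} to replace $\chi_{i}$ by $\pm e_{a}$. After at most $s$ steps, the basis is $(\pm e_{1},\dotsc,\pm e_{s})$, up to order. No $\omega_{j}$ vanishes on a coordinate hyperplane, so we are now in situation (F) whichever summand is singled out. Lemma~\ref{lem:exchange} then removes the signs one by one, which proves~\eqref{eq:base}.

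  We now pass from $Y$ to $V$. On $Y_{0}$, there is exactly one line bundle of each weight in $\cC$, up to isomorphism. Let $T(\chi_{1},\dotsc,\chi_{r})$ be the fibre product over $Y_{0}$ of the line bundles of weights $\chi_{1},\dotsc,\chi_{r}$, with their zero sections removed. The open subset $\prod(U_{i}\setminus\{0\})$ of $V$ is the similar product of the tautological bundles over $Y$. By~\eqref{eq:base} and Lemma~\ref{lem:bundles}(1), we get
  \begin{equation}\label{eq:normal}
    V\sim T(\chi_{1},\dotsc,\chi_{r})\times\Aff^{a},\qquad a+r-s=\dim V-n_{0}.
  \end{equation}
  Any matrix $N\in\GL_{r}(\ZZ)$ defines an equivariant isomorphism $(z_{i})\mapsto(\bigotimes_{j}z_{j}^{\otimes N_{ij}})$ between two such products. Hence the class of $T(\chi_{1},\dotsc,\chi_{r})$ does not change when $N$ is applied to the list of weights. Recall that the image of $\GL_{r}(\ZZ)$ in $\GL_{r}(\FF_{p})$ consists of all matrices of determinant $\pm1$.

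  If $\dim V=n_{0}$, then $r=s$ and $a=0$. Two bases of $\cC$ with the same determinant up to sign are related by an element of $\GL_{s}(\ZZ)$, and (2) follows.

  If $\dim V>n_{0}$, we absorb the factor $\Aff^{a}$ of~\eqref{eq:normal} by appending $a$ zero weights to the list. Its length is then $r'=r+a>s$. The group $\SL_{r'}(\FF_{p})$ is transitive on the lists of $r'$ elements which span $\cC$. Therefore
  \begin{equation*}
    V\sim T(e_{1},\dotsc,e_{s},0,\dotsc,0)\sim(V_{e_{1}}\oplus\dotsb\oplus V_{e_{s}})\times\Aff^{\dim V-n_{0}},
  \end{equation*}
  and (3) is proved.
\end{proof}

The two representations~\eqref{eq:example} have invariants $1$ and $2^{-1}$, which are distinct as soon as $p\ge5$. More generally, the classes of $1,2^{-1},\dotsc,2^{-k}$ are distinct when $p>2^{k}+1$. This gives a first corollary.

\begin{cor}\label{cor:katsylo}
  Katsylo's conjecture is false for connected semisimple groups. For every prime $p\ge5$, the generically free representations~\eqref{eq:example} of $G_{p}$, both of dimension $4p^{6}$, are not birationally equivalent. For $p>2^{k}+1$, the generically free representations of $G_{p}^{k}$ of dimension $4kp^{6}$ form exactly $k+1$ classes.
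\end{cor}

The second corollary shows that these classes are distinguished neither by their invariant fields nor after the addition of a single variable.

\begin{cor}\label{cor:fields}
  If $V$ and $V'$ are faithful representations of $G=G_{p}^{k}$ of the same dimension, then $V\times\Aff^{1}\sim V'\times\Aff^{1}$ and $\CC(V)^{G}\simeq\CC(V')^{G}$.
\end{cor}

\begin{proof}
  The first assertion is a case of Theorem~\ref{thm:main}(3). For the second, choose a basis of the lattice $\{b\in\ZZ^{r};\ \sum b_{i}\chi_{i}=0\}$. The corresponding monomials identify $T(\chi_{1},\dotsc,\chi_{r})/Z$ with $T(0,\dotsc,0)\sim Y_{0}\times\Aff^{r}$. By~\eqref{eq:normal}, the field $\CC(V)^{G}$ is purely transcendental over $\CC(Y_{0})^{G}$, of degree $\dim V-\dim Y_{0}$. The same holds for $V'$.
\end{proof}

\begin{rem}
  Our counterexamples rely on a centre which is not cyclic. They do not decide the conjecture for simple algebraic groups, nor for the symmetric groups.
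\end{rem}

% ----------------------------------------------------------------
\appendix
\section{Severi--Brauer varieties}
\label{sec:SB}
% ----------------------------------------------------------------

We recall here the results of~\cite{KM2008} and deduce Proposition~\ref{prop:dominant}. Let $Z\simeq\mu_{p}^{s}$ be a central subgroup of a linear algebraic group $G$, let $K$ be a field containing $\CC$, and let $\tau$ be a $G/Z$-torsor over $K$. The image of $\tau$ in $H^{2}(K,Z)$ defines a homomorphism to the Brauer group,
\begin{equation*}
  \beta_{\tau}\colon Z^{*}\to\Br(K).
\end{equation*}
A quasi-projective $G/Z$-variety $X$ has a twisted form $X_{\tau}$ over $K$, of the same dimension. Twisting is compatible with equivariant inclusions and rational maps. If $Z$ acts on a representation $U$ through $\chi$, then $\PP(U)_{\tau}$ is a Severi--Brauer variety. It has a point over an extension $L$ of $K$ if and only if $L$ splits $\beta_{\tau}(\chi)$, and it is then a projective space over $L$.

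\begin{defn}[Canonical dimension]
  Let $D$ be a finite subgroup of $\Br(K)$. Its \emph{canonical dimension} $c(D)$ is the least integer $c$ such that every extension of $K$ which splits $D$ contains a subextension which splits $D$ and has transcendence degree at most $c$ over $K$.
\end{defn}

The two statements below are~\cite[Theorem 2.1]{KM2008} and~\cite[Theorem 4.4 and Remark 4.5]{KM2008}.

\begin{thm}[Karpenko--Merkurjev]\label{thm:KM}
  \leavevmode
  \begin{enumerate}
    \item If $pD=0$, then $c(D)$ is the minimum of $\sum_{i}(\ind a_{i}-1)$ over all bases $(a_{i})$ of the $\FF_{p}$-vector space $D$.
    \item There exist $K$ and $\tau$ such that $\ind\beta_{\tau}(\chi)=d(\chi)$ for all $\chi\in Z^{*}$.
  \end{enumerate}
\end{thm}

\begin{rem}
  For the groups of Section~\ref{sec:classification}, a torsor as in (2) can be written down. Here $G/Z=\PGL_{p}^{m}$, and we may take the symbol algebras $A_{j}=(x_{j},y_{j})_{p}$ over $K=\CC(x_{1},y_{1},\dotsc,x_{m},y_{m})$. The class $\sum_{j}\omega_{j}(\chi)[A_{j}]$ has index $p^{w}$, where $w$ is the number of nonzero $\omega_{j}(\chi)$.
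\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:dominant}]
  Write $Y=Y(V)$ and $Y'=Y(V')$, and let $W\subset Y'$ be the closure of the image of an equivariant rational map from $Y$. Choose $\tau$ as in Theorem~\ref{thm:KM}(2), and set $D=\beta_{\tau}(Z^{*})$.

  Lift to $Z^{*}$ a basis of $D$ which reaches the minimum in Theorem~\ref{thm:KM}(1), and complete it by a basis of $\ker\beta_{\tau}$, on which $d=1$. We obtain a basis $(\eta_{i})$ of $Z^{*}$. Since $V'$ is tight,
  \begin{equation*}
    c(D)=\sum_{i=1}^{s}\big(d(\eta_{i})-1\big)\ge\dim V'-s=\dim Y'.
  \end{equation*}

  Now let $L$ be any extension of $K$ which splits $D$. Over $L$, the variety $Y_{\tau}$ is a product of projective spaces, so its $L$-points are dense. One of them lies in the domain of $Y_{\tau}\dashrightarrow W_{\tau}$ and gives an $L$-point of $W_{\tau}$. The residue field of the underlying point of $W_{\tau}$ is a subextension $L_{0}\subset L$ of transcendence degree at most $\dim W$. The variety $Y'_{\tau}$ has an $L_{0}$-point, and the characters of $Z$ on $V'$ generate $Z^{*}$, so $L_{0}$ splits $D$. Hence $c(D)\le\dim W$. Comparing the two inequalities, we find that $W=Y'$.
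\end{proof}

% ----------------------------------------------------------------
\end{document}
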